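\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\C{\mathbb C}
\def\al{\alpha}\def\be{\beta}\def\ga{\gamma}\def\de{\delta}
\def\la{\lambda}\def\om{\omega}\def\vt{\vartheta}
\def\Ga{\Gamma}\def\La{\Lambda}\def\Om{\Omega}
\def\fb{\mathfrak b}\def\fbb{\mathfrak{bb}}\def\fm{\mathfrak m}
\def\fn{\mathfrak n}\def\os{\mathfrak{os}}
\def\cD{\mathcal D}\def\cE{\mathcal E}\def\cM{\mathcal M}
\def\cP{\mathcal P}\def\cS{\mathcal S}\def\cZ{\mathcal Z}
\def\prt{\partial}\def\eset{\emptyset}\def\lra{\longrightarrow}
\def\lr#1{\langle #1\rangle}
\def\lk{\mathrm{lk}}\def\sgn{\mathrm{sgn}}\def\ev{\mathrm{ev}}
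\def\Crit{\mathrm{Crit}}\def\vol{\mathrm{vol}}

\begin{document}

\title{Welschinger's Multi-Disk Counts and Bounding Chains\\ for Arbitrary Lagrangians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
X.~Chen identified Welschinger's open Gromov-Witten invariants of symplectic sixfolds with the disk counts defined by bounding chains. She assumed that the first homology of the Lagrangian injects into that of the sixfold and that there are no disks of Maslov index~0. We remove the first assumption, over every commutative ring. A surgery presentation of the Lagrangian turns Welschinger's counts into a potential. Its critical points are the bounding chains, its critical values are the disk counts, and both are invariant. This gives necessary and sufficient conditions for each of the two conclusions of Chen's theorem. In the de Rham model over~$\R$, we also remove the second assumption and extend the comparison to all odd complex dimensions.
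\end{abstract}

\tableofcontents

\section{Introduction}

Let $(X,\om)$ be a compact symplectic sixfold, $Y\subset X$ be a compact connected Lagrangian submanifold with a relative OSpin-structure~$\os$, and $R$ be a commutative ring with unity. We write $\mu$ for the Maslov index. Welschinger~\cite{Wel} defines open Gromov-Witten invariants of $(X,Y)$ under two hypotheses. The first is the positivity condition
\begin{equation}\label{pos_e}
\om(\be)>0\quad\Longrightarrow\quad\mu(\be)\neq0
\end{equation}
for all $\be\in H_2(X,Y;\Z)$ represented by a disk. The second is the injectivity of
\begin{equation}\label{inj_e}
H_1(Y;R)\lra H_1(X;R).
\end{equation}
It makes the boundary of every disk null-homologous in~$Y$. Welschinger then weights a union of disks by a sum, over spanning trees, of products of linking numbers of their boundaries.

Fukaya~\cite{Fuk11} and Solomon--Tukachinsky~\cite{ST2} instead correct disk counts by bounding chains of differential forms. Chen~\cite{C1} recasts their construction in terms of pseudocycles. Under both hypotheses above, she proves in \cite[Thm.~1.1]{C2} that bounding chains exist and that each of them yields Welschinger's numbers, up to an explicit sign.

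The theory of bounding chains has since been extended by Tukachinsky~\cite{Tuk} to cohomologically incompressible Lagrangians, and by Hirschi--Hugtenburg~\cite{HH} to all Lagrangians that admit one. Shende--Zhang~\cite{SZ} recover Welschinger's invariants from skein-valued curve counts and note that \eqref{pos_e} can be dropped from their definition by perturbing. They still assume that the boundaries of the disks bound in~$Y$. This fails for many basic examples, such as the Clifford torus in $\C P^3$.

The present paper compares the two constructions with no assumption on the homology of~$Y$; see Theorem~\ref{main_thm} and Corollary~\ref{sharp_crl}. Theorem~\ref{dR_thm} also dispenses with~\eqref{pos_e} and with the restriction to sixfolds, at the cost of working with differential forms.

Several ideas used here come from earlier work. The spanning tree weights and the analysis of disk bubbling are Welschinger's, and the passage from fiber products to intersection numbers is Chen's. That bounding chains are critical points of a potential is shown in~\cite{Fuk11} for Calabi-Yau threefolds. Trees of linked disks in that setting appear in the work of Iacovino~\cite{Iac} and Aganagic--Ekholm--Ng--Vafa~\cite{AENV}. Behind all of this is Witten's picture~\cite{Wit} of Chern-Simons theory on~$Y$ coupled to the boundaries of disks.

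\subsection{Comparison theorem}\label{thm_subs}

Assume \eqref{pos_e}. Let $J$ be a generic $\om$-compatible almost complex structure. Let $C=K\sqcup L$ be a finite generic set of \textsf{constraints}, where $K$ consists of points of~$Y$ and $L$ consists of pseudocycles to $X-Y$ of dimensions 0, 2, and~4. Put $d_c=2$ for $c\in K$ and $d_c=\mathrm{codim}\,c-2$ for $c\in L$.

Fix an energy bound $E>0$, a quotient $\Pi$ of $H_2(X,Y;\Z)$ to which $\om$ and $\mu$ descend, and a homomorphism $\rho\colon H_1(Y;\Z)\to R^\times$. The setting of~\cite{C2} is $\Pi=H_2(X,Y;\Z)$ and $\rho=1$. Other choices allow disks of different degrees to cancel one another.

We consider pairs $\al=(\be,S)$ with $\be\in\Pi$ and $S\subset C$, where $\be=0$ or $0<\om(\be)\le E$. Set
$$\be(\al)=\be,\qquad S(\al)=S,\qquad \dim\al=\mu(\be)-\sum_{c\in S}d_c .$$
We write $(\be',S')\preceq(\be,S)$ if $S'\subset S$ and $\be-\be'$ is zero or has positive area. We call $\al$ \textsf{rigid} if $\dim\al=0$ and $S\neq\eset$. We call it \textsf{spherical} if $S\subset L$ and $\be$ comes from $H_2(X;\Z)$.

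Let $A^+$ be the free $R$-module on the monomials $T^\al$ with $\al$ rigid. Define
$$T^{(\be,S)}T^{(\be',S')}=T^{(\be+\be',S\cup S')}\qquad\text{if}\quad S\cap S'=\eset\ \text{ and }\ \om(\be+\be')\le E,$$
and let all other products be zero. Exponentials and halves of quadratic forms make sense on the nilpotent algebra~$A^+$ over every~$R$; see Section~\ref{comb_subs}.

Present $Y$ as the result of surgery on a framed link $\La\subset S^3$ with $r$ components and linking matrix~$Q$. The boundaries of the finitely many rigid disks generically miss the cores of the surgery, and so are loops in $S^3-\La$. For a nonempty set~$U$ of rigid disks, we use the following notation.
\begin{itemize}[itemsep=0pt]
\item $w(U)\in A^+$ is the product of their signed weights; see~\eqref{w_e}.
\item $\lk(U)$ is Welschinger's spanning tree sum, formed with the linking numbers {\it in}~$S^3$.
\item $\nu(U)\in R^r$ lists the linking numbers of their total boundary with the components of~$\La$.
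\end{itemize}
The \textsf{multi-disk potential} is
\begin{equation}\label{W_e}
W(x)=\tfrac12\lr{x,Qx}+\sum_U w(U)\,\lk(U)\,e^{\lr{x,\nu(U)}},\qquad x\in(A^+)^{\oplus r}.
\end{equation}
For an ideal $I\subset A^+$ spanned by monomials, let
$$\Crit_I(W)=\big\{x\in(A^+/I)^{\oplus r}\colon \nabla W(x)\equiv0 \bmod I\big\}.$$
The value of $W$ at such a point is well defined modulo~$I^2$.

A \textsf{bounding chain modulo}~$I$ is a collection $\fb=(\fb_\al)$ of two-dimensional bordered pseudocycles to~$Y$, indexed by the monomials outside of~$I$, such that $\prt\fb_\al=\fbb_\al$. Here $\fbb_\al$ is swept out by the boundaries of disks constrained by the other members of~$\fb$. Section~\ref{bc_subs} recalls its definition and defines the superpotential $\Om(\fb)\in A^+$.

Let $I_\al$ be spanned by the monomials $T^{\al'}$ with $\al'\not\prec\al$. A bounding chain modulo~$I_\al$ is a \textsf{bounding chain on}~$\al$ in the sense of \cite[Dfn.~2.5]{C2}. If $\dim\al=2$, it determines the disk count $\deg\fbb_\al$ studied there. For $p\in K-S(\al)$, we denote by $\al+p$ the rigid pair obtained by adding $p$ to~$S(\al)$.

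\begin{thm}\label{main_thm}
Let $R$ be a commutative ring with unity, $(X,\om)$ be a compact symplectic sixfold, and $Y$ be a compact connected Lagrangian submanifold with a relative OSpin-structure such that \eqref{pos_e} holds. Let $I\subset A^+$ be a monomial ideal.
\begin{enumerate}[label=(W\arabic*),leftmargin=*]
\item\label{W1} Intersecting with the cores of the surgery defines a bijection $\fb\mapsto x(\fb)$ from the bounding chains modulo~$I$, taken up to adding null-homologous cycles, onto $\Crit_I(W)$.
\item\label{W2} Every such bounding chain satisfies $\Om(\fb)\equiv W(x(\fb))$ modulo~$I^2$. If $\dim\al=2$, $p\in K-S(\al)$, and $\fb$ is a bounding chain on~$\al$, then $\deg\fbb_\al$ is the coefficient of $T^{\al+p}$ in $W(x(\fb))$.
\item\label{W3} Let $W'$ be the potential of another generic almost complex structure, other generic points, and generic pseudocycles homologous in $X-Y$ to those of~$L$. There are a linear combination $\sigma$ of spherical monomials and a bijection $\phi$ of $(A^+)^{\oplus r}$, both independent of~$I$, such that $\phi$ induces a bijection
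$$\Crit_I(W)\lra\Crit_I(W')\qquad\text{with}\qquad W'(\phi(x))\equiv W(x)+\sigma \mod I^2.$$
If $R\supset\Q$, then $W'=W\circ\psi+\sigma$ for an invertible polynomial change of variables~$\psi$.
\end{enumerate}
\end{thm}

By \ref{W1} and \ref{W2}, the critical points and critical values of $W$ do not depend on the surgery presentation either. If \eqref{inj_e} is injective, we recover \cite[Thm.~1.1]{C2}; see Remark~\ref{Chen_rmk}.

In the setting of~\cite{C2}, Theorem~\ref{main_thm} determines exactly when the conclusions of that paper hold. Suppose $B$ is a symmetric matrix over~$R$ with $QBQ=Q$ and $BQB=B$. Such a matrix exists whenever $R$ is a field. The pairing
$$\lk_B(\ga,\ga')=\lk(\ga,\ga')-\lr{\nu(\ga),B\nu(\ga')}$$
extends the linking number in~$Y$ from null-homologous loops to all loops in $S^3-\La$. Let $N^B_\al$ be the coefficient of $T^\al$ in $\sum_Uw(U)\lk_B(U)$. This is $(-1)^{|S(\al)\cap K|}$ times Welschinger's count, formed with~$\lk_B$.

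\begin{crl}\label{sharp_crl}
Suppose $\Pi=H_2(X,Y;\Z)$ and $\rho=1$. If $\al$ is rigid and $\fb$ is a bounding chain on~$\al$, let $N_\al$ be the coefficient of $T^\al$ in $\Om(\fb)$.
\begin{enumerate}[label=(N\arabic*),leftmargin=*]
\item\label{N1} The number $N_\al$ does not depend on~$\fb$, and $[\fbb_\al]=N_\al\,\prt\be(\al)$ in $H_1(Y;R)$. Unless $\al$ is spherical, $N_\al$ is also independent of~$J$, of the points, and of the pseudocycles within their homology classes.
\item\label{N2} A pair $\al$ admits a bounding chain if and only if every rigid $\al'\prec\al$ admits one and satisfies $N_{\al'}\,\prt\be(\al')=0$.
\item\label{N3} If $B$ is as above, $\al$ admits a bounding chain if and only if $N^B_{\al'}\,\prt\be(\al')=0$ for all rigid $\al'\prec\al$. In this case, $N_\al=N^B_\al$ if $\al$ is rigid.
\item\label{N4} Let $\dim\al=2$, $p\in K-S(\al)$, and $\fb$ be a bounding chain on~$\al$. If $\fb$ extends to $\al+p$, then $\deg\fbb_\al=N_{\al+p}$. All bounding chains on~$\al$ give the same degree if and only if
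$$(\deg\fbb_{\al'})\,\big(v\cdot\prt\be(\al')\big)=0$$
for all $v\in H_2(Y;R)$ and all $\al'\prec\al$ with $\dim\al'=2$ and $S(\al')\neq S(\al)$.
\end{enumerate}
\end{crl}

In particular, Welschinger's own formula gives an invariant of any Lagrangian satisfying~\eqref{pos_e}, over any field, for every non-spherical rigid pair that admits a bounding chain.

The conditions in \ref{N2} and \ref{N4} can both fail. The Clifford torus in $\C P^3$ has four classes $\be_i$ of Maslov index~2, with primitive boundaries, each containing one disk through a given point~\cite{Cho}. Thus $N_{(\be_i,\{p\})}=\pm1$, and no $\al\succ(\be_i,\{p\})$ admits a bounding chain. If $\Ga$ is a coordinate hyperplane, $\al=(\be_i,\{\Ga\})$ does admit bounding chains, but $\deg\fbb_\al$ takes every value in~$R$; see~\eqref{move_e}.

\subsection{Beyond positivity and sixfolds}\label{dR_subs}

Now let $X$ be a compact symplectic manifold of dimension $2n$ with $n\ge3$ odd. Let $Y$ be any compact connected Lagrangian submanifold with a relative OSpin-structure. We consider either of the following unital $A_\infty$-structures $(\fm_k)_{k\ge0}$ on the differential forms on~$Y$.
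\begin{enumerate}[label=(\roman*)]
\item\label{Fuk_it} Fukaya's structure~\cite{Fuk10}, modulo an arbitrary energy level. It is defined for every $(X,Y)$.
\item\label{ST_it} The structure of~\cite{ST1}, under the regularity assumptions made there, with interior constraints given by closed forms of even degrees that vanish on~$Y$.
\end{enumerate}
The coefficients are real power series in Novikov variables and other variables of even degree. Let $\fn$ be the ideal generated by these variables. A bounding chain is now a form~$b$ of total degree~1 with coefficients in~$\fn$ such that
$$\fm(b)\equiv\sum_{k\ge0}\fm_k(b,\ldots,b)=c\cdot1$$
for a scalar~$c$.

In both cases, the unmarked boundaries of the (perturbed) disks form a family of loops in~$Y$. It is parametrized by a space~$\cZ$ that carries a weight form~$\vt$; see Section~\ref{loops_subs}. Integrating an odd form $a$ along the loops gives an even form $\oint a$ on~$\cZ$.

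Fix a metric on~$Y$ with volume form $\vol$ of total volume~1. The Gauss integral over pairs of loops is a form $\la$ of degree $n-3$ on $\cZ\times\cZ$. Let $x$ be a harmonic form and $\xi$ be an exact form, both of total degree~1 and with coefficients in~$\fn$. Define
\begin{equation}\label{WdR_e}
W_\xi(x)=\sum_{m\ge1}\frac1{m!}\int_{\cZ^m}\bigg(\sum_{\tau}\prod_{\{i,j\}\in\tau}\la_{ij}\bigg)\prod_{i=1}^m\Big(\vt\,e^{\oint(x+\xi)}\Big)_{\!i}\,.
\end{equation}
Here $\tau$ runs over the trees with vertices $1,\ldots,m$, and the subscripts indicate the factors of~$\cZ^m$.

\begin{thm}\label{dR_thm}
The integrals in \eqref{WdR_e} converge absolutely. Taking the harmonic part is a bijection from the bounding chains with exact part~$\xi$ onto the set of $x$ such that $\prt_aW_\xi(x)=0$ for all harmonic forms $a$ of odd degrees below~$n$. If $b$ corresponds to~$x$, then
\begin{equation}\label{dR_e}
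\sum_{k\ge0}\frac1{k+1}\int_Yb\wedge\fm_k(b,\ldots,b)=\int_\cZ\vt-W_\xi(x)
\qquad\text{and}\qquad c=-\prt_{\vol}W_\xi(x).
\end{equation}
\end{thm}

The left-hand side of the first identity is the superpotential of~\cite{Fuk11,ST2}, up to sign and a term independent of~$b$. If $Y$ is a real homology sphere, the condition on $x$ is vacuous. In case~\ref{ST_it}, the invariants of~\cite{ST2} with at least one boundary point are then, up to sign, the Taylor coefficients of $W_0(s\,\vol)$.

If $n=3$ and \eqref{inj_e} is injective over~$\R$, the condition on $x$ is again vacuous. In this case $\la$ is the linking number in~$Y$, and the sum over $\tau$ in~\eqref{WdR_e} is Welschinger's weight. Thus, in this model, bounding chains exist and their superpotential is given by Welschinger's formula even in the presence of disks of Maslov index~0. This includes the Calabi-Yau case.

We do not prove that the pseudocycle and de Rham models agree when both are defined, and we do not treat even~$n$. Interior constraints in Theorem~\ref{dR_thm} are covered only in case~\ref{ST_it}. We expect the operations of~\cite{HH} to have the properties used in Section~\ref{dR_sec}, but have not verified this.

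\section{Preliminaries}

We follow the orientation conventions of \cite[Sec.~2]{C2}. The intersection number of a 2-chain $\fb$ with a loop~$\ga$ is written $\fb\cdot\ga$. Linking numbers are normalized by $\lk(\prt\fb,\ga)=\fb\cdot\ga$ and are symmetric. Bordered pseudocycles are treated as chains with coefficients in~$R$.

\subsection{Surgery and linking numbers}

By the Lickorish-Wallace theorem~\cite{Lic}, $Y$ is obtained by integral surgery on a link $\La=\La_1\cup\ldots\cup\La_r$ in~$S^3$. Let $\La^*\subset Y$ be the union of the cores of the attached solid tori, so that $Y-\La^*=S^3-\La$ as oriented manifolds. Let $\La_i'$ be the framing longitude of~$\La_i$. It is a meridian of the $i$-th core.

From now on, $\lk$ denotes the linking number in~$S^3$. For a 1-cycle $\ga$ in $S^3-\La$, set
$$\nu(\ga)=\big(\lk(\ga,\La_i)\big)_{i}\in R^r,\qquad\text{and let}\qquad Q_{ij}=\lk(\La_i',\La_j).$$
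The map $\nu$ identifies $H_1(S^3-\La;R)$ with $R^r$ and $H_1(Y;R)$ with $R^r/QR^r$.

Let $\fb$ be a 2-chain in $Y$, transverse to~$\La^*$, whose boundary $z$ misses~$\La^*$. We can assume that it meets a thin neighborhood of $\La^*$ in meridian disks. Deleting them leaves a chain $\fb^\circ$ in $S^3-\La$ with
$$\prt\fb^\circ=z+\sum_i x_i\La_i'.$$
This defines $x(\fb)=(x_i)_i\in R^r$. Up to sign, $x_i$ is the intersection number of $\fb$ with the $i$-th core.

\begin{lmm}\label{surg_lmm}
For every 1-cycle $\ga$ in $Y-\La^*$ disjoint from~$z$,
\begin{equation}\label{surg_e}
Qx(\fb)+\nu(z)=0\qquad\text{and}\qquad \fb\cdot\ga=\lk(z,\ga)+\lr{x(\fb),\nu(\ga)}.
\end{equation}
Conversely, every solution of $Qx+\nu(z)=0$ equals $x(\fb)$ for some $\fb$ with $\prt\fb=z$. This chain is unique up to adding a null-homologous cycle.
\end{lmm}

\begin{proof}
Intersecting $\fb^\circ$ with each $\La_j$ and with $\ga$ gives~\eqref{surg_e}. If $Qx+\nu(z)=0$, then $z+\sum x_i\La_i'$ bounds in the exterior of~$\La$. Adding meridian disks gives~$\fb$. The difference of two such chains is a cycle which, by~\eqref{surg_e}, has zero intersection with every loop. It is null-homologous because $H_2(Y;R)\approx\mathrm{Hom}(H_1(Y;\Z),R)$.
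\end{proof}

In particular, $H_2(Y;R)=\ker Q$, and the intersection pairing with $H_1(Y;R)$ is induced by $\lr{\cdot,\cdot}$. The lemma also shows that $\lk_B$ is the linking number in~$Y$ on null-homologous cycles.

\subsection{Combinatorial notation}\label{comb_subs}

We denote the coefficient of $T^\al$ in $a$ by~$a_\al$. For $a\in A^+$ and $x\in(A^+)^{\oplus r}$, define
$$e^a=\prod_\al\big(1+a_\al T^\al\big)\in R\oplus A^+,\qquad
q(x)\equiv\tfrac12\lr{x,Qx}=\sum_{\{\al,\al'\}}\lr{x_\al,Qx_{\al'}}T^\al T^{\al'}.$$
The last sum is over unordered pairs. Since $(T^\al)^2=0$, these expressions have their usual meaning if $R\supset\Q$. For every~$R$,
$$e^{a+a'}=e^ae^{a'},\qquad q(x+x')=q(x)+\lr{Qx,x'}+q(x').$$
The gradient and the Hessian of \eqref{W_e} are
\begin{align*}
\nabla W(x)&=Qx+\sum_Uw(U)\lk(U)e^{\lr{x,\nu(U)}}\nu(U),\\
H(x)&=Q+\sum_Uw(U)\lk(U)e^{\lr{x,\nu(U)}}\nu(U)\nu(U)^{\mathrm t}.
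\end{align*}
If the entries of $\xi$ lie in a monomial ideal~$I$, then
\begin{equation}\label{Taylor_e}
W(x+\xi)\equiv W(x)+\lr{\nabla W(x),\xi},\quad
\nabla W(x+\xi)\equiv\nabla W(x)+H(x)\xi\mod I^2.
\end{equation}
Thus, $W$ is a well-defined map from $\Crit_I(W)$ to $A^+/I^2$.

For $c\in C$, let $A_c^+$ be spanned by the monomials $T^\al$ with $c\in S(\al)$. This ideal has square zero. So $e^a=1+a$ for $a\in A_c^+$, and the congruences \eqref{Taylor_e} are equalities for $I=A_c^+$.

We will also use that
\begin{equation}\label{notin_e}
T^\al\notin I_\al^2\quad\text{if $\al$ is rigid},\qquad
T^{\al+p}\notin I_\al^2\quad\text{if }\dim\al=2.
\end{equation}
In the first case, both factors in any factorization precede~$\al$. In the second case, the factor not containing $p$ does.

\subsection{Moduli spaces}

A \textsf{rigid disk} $u$ is a nonconstant $J$-holomorphic disk of area at most~$E$ which passes through a set $S(u)\subset C$ of constraints with $d_c>0$ and satisfies $\dim(\be(u),S(u))=0$. By \eqref{pos_e}, $S(u)\neq\eset$. For generic data, the set $D$ of rigid disks is finite, and their boundaries $\prt u$ miss~$\La^*$. Moreover, $\prt u\cap\prt v=\eset$ if $S(u)\cap S(v)=\eset$.

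Each $u\in D$ has a sign $\sgn(u)$, as in \cite[Sec.~3.1]{C2}, into which we absorb the coefficients of the pseudocycles. Define
\begin{equation}\label{w_e}
w_u=(-1)^{|S(u)\cap K|}\,\sgn(u)\,\rho(\prt u)\,T^{(\be(u),S(u))}\prod_{\Ga\in L,\,d_\Ga=0}\big(1+(\Ga\cdot u)T^{(0,\{\Ga\})}\big).
\end{equation}
The last product accounts for marked points on the four-dimensional constraints.

Put $\nu_u=\nu(\prt u)$. Let $\ell_{uv}=\lk(\prt u,\prt v)$ if $S(u)\cap S(v)=\eset$, and $\ell_{uv}=0$ otherwise. For a nonempty $U\subset D$, the quantities in \eqref{W_e} are
$$w(U)=\prod_{u\in U}w_u,\qquad \nu(U)=\sum_{u\in U}\nu_u,\qquad
\lk(U)=\sum_\tau\prod_{\{u,v\}\in\tau}\ell_{uv},$$
where $\tau$ runs over the trees with vertex set~$U$. Note that $w(U)=0$ unless the sets $S(u)$ with $u\in U$ are disjoint.

\begin{prp}\label{walls_prp}
Two generic choices of $(J,C)$ as in \ref{W3} are related by finitely many changes of the data $(w_u,\nu_u,\ell_{uv})$ of the following types. Below, $\de=\pm1$, and $v$ is any disk whose constraints are disjoint from those of the disks being changed.
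\begin{enumerate}[label=(\alph*),leftmargin=*]
\item\label{wa} A possibly empty group of disks $u$ with common values of $S(u)$, $\nu_u$, and $\ell_{uv}$ is replaced by another group with the same values and the same total weight.
\item\label{wb} Disks $u$ with $\nu_u=0$, $\ell_{uv}=0$, and only spherical monomials in $w_u$ appear or disappear.
\item\label{wc} For two disks $u_1,u_2$ with disjoint constraints, $\ell_{u_1u_2}$ increases by~$\de$. At the same time, a disk $u$ of weight $-\de w_{u_1}w_{u_2}$ appears, or one of the opposite weight disappears. It satisfies
$$S(u)=S(u_1)\sqcup S(u_2),\qquad\nu_u=\nu_{u_1}+\nu_{u_2},\qquad \ell_{uv}=\ell_{u_1v}+\ell_{u_2v}.$$
\item\label{wd} For one disk $u$ and one index~$i$, $\nu_u$ increases by $\de Qe_i$ and each $\ell_{uv}$ increases by $\de\,\nu_{v,i}$. Here $e_i$ is the $i$-th standard basis vector.
\end{enumerate}
\end{prp}

\begin{proof}
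Join the two choices by generic paths of almost complex structures and of points, and by generic cobordisms in $[0,1]\times(X-Y)$. We recall the description of the resulting one-dimensional moduli spaces from the invariance proof in \cite[Secs.~1,\,3]{Wel}. It relies on~\eqref{pos_e}, but not on the injectivity of~\eqref{inj_e}, which serves there only to define linking numbers.

By \eqref{pos_e}, nonconstant disks and spheres along the path have Maslov index at least~2. So multiple covers, and sphere bubbles on nonconstant disks, occur in codimension at least~2 and are avoided. Three phenomena remain.

First, several rigid disks can converge to the same smooth disk. Their signed count is preserved, which gives~\ref{wa}.

Second, the boundary of a disk with no point constraints on $Y$ can shrink to a point, leaving a sphere. Nearby boundaries lie in a small ball missing $\La^*$ and the other boundaries. This gives~\ref{wb}.

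Third, a disk can break into two rigid disks $u_1,u_2$ at a moment when their boundaries cross. Conversely, every such crossing can be glued. The orientations are compared in \cite[Prop.~1.9]{Wel}, which makes no assumption on $H_1(Y)$. In the conventions in which Welschinger's invariant takes the form \cite[(3.4)]{C2}, the result is that the signed count of glued disks changes by $-\de\,\sgn(u_1)\sgn(u_2)$ when the crossing changes the linking number by~$\de$. The other factors in~\eqref{w_e} are multiplicative under gluing. The glued boundary is homologous to $\prt u_1+\prt u_2$ within a small neighborhood of their union. This gives~\ref{wc}.

The only additional event in our setting is a boundary $\prt u$ crossing the $i$-th core. By transversality of the evaluation maps, this happens at finitely many times, distinct from those above. In the complement of $\La^*$ and of the loops~$\prt v$, the class of $\prt u$ then changes by a meridian $\de\La_i'$ of the core. This gives~\ref{wd}.
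\end{proof}

\subsection{Open Gromov-Witten invariants}\label{bc_subs}

We recall the definitions of \cite[Sec.~2.4]{C2}. Let $\fb=(\fb_\al)$ be a generic collection of two-dimensional bordered pseudocycles to~$Y$, indexed by the rigid pairs, of which finitely many are nonempty. Set also $\fb_{(0,\{p\})}=p$ for $p\in K$, and $\fb_\al=\eset$ for all other pairs.

Consider a splitting
$$\al=(\be_\bullet,L_\bullet)+\al_1+\ldots+\al_k\qquad\text{with}\quad L_\bullet\subset L,\quad(\be_\bullet,k,L_\bullet)\neq(0,1,\eset).$$
It determines a space of degree~$\be_\bullet$ disks with interior marked points on the constraints in~$L_\bullet$ and $k+1$ cyclically ordered boundary marked points, the last $k$ of which lie on $\fb_{\al_1},\ldots,\fb_{\al_k}$. We give it $(-1)^k$ times the fiber product orientation and weight each disk $u$ by $\rho(\prt u)$. The chain $\fbb_\al$ is the union, over all splittings, of the evaluation maps at the first boundary point.

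The collection $\fb$ is a bounding chain modulo~$I$ if $\fb_\al=\eset$ for $T^\al\in I$ and $\prt\fb_\al=\fbb_\al$ for all other rigid~$\al$. For $u\in D$, let
$$\fb\cdot\prt u=\sum_{S(\al)\cap S(u)=\eset}(\fb_\al\cdot\prt u)\,T^\al\in A^+.$$

\begin{prp}[\cite{C2}]\label{Chen_prp}
If $\al$ is rigid, then
$$\fbb_\al=\sum_{u\in D}\big(w_ue^{\fb\cdot\prt u}\big)_\al\,\prt u.$$
If $\dim\al=2$, $p\in K-S(\al)$, and $\fb$ is a bounding chain on~$\al$, then the degree of $\fbb_\al$ at~$p$ is
$$\deg\fbb_\al=\sum_{u\in D}\big(w_ue^{\fb\cdot\prt u}\big)_{\al+p}\,.$$
\end{prp}

\begin{proof}
These are the first equalities in \cite[(3.11),\,(3.10)]{C2}, summed over the unordered splittings of~$\al$. They are obtained by combining all orderings of the boundary points into one moduli space \cite[(3.9)]{C2} and then forgetting the points on the two-dimensional chains.

The proof of \cite[Lem.~3.4]{C2} shows that forgetting a point on $\fb_{\al_i}$ has degree $-\fb_{\al_i}\cdot\prt u$ over a disk~$u$. The injectivity of~\eqref{inj_e} is used only afterwards, to rewrite this number as a linking number. A disk $u$ thus contributes its weight times $\prod_i(\fb_{\al_i}\cdot\prt u)$, with the product taken over the two-dimensional chains. The sum over the sets $\{\al_i\}$ is the expansion of $e^{\fb\cdot\prt u}$.

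Constant disks contribute nothing. They miss the constraints in~$L$. For $k=2$, the two orderings cancel. For $k=3$, the evaluation map is locally constant on a one-dimensional space. The remaining fiber products are generically empty.
\end{proof}

If $S(\al)$ and $S(\al')$ are disjoint, then so are $\prt\fb_\al$ and $\prt\fb_{\al'}$. By~\eqref{surg_e},
\begin{equation}\label{sym_e}
\fb_\al\cdot\prt\fb_{\al'}=\lk(\prt\fb_\al,\prt\fb_{\al'})-\lr{x(\fb_\al),Qx(\fb_{\al'})},
\end{equation}
which is symmetric in $\al$ and~$\al'$. We define the \textsf{superpotential} of a bounding chain by
\begin{equation}\label{Om_e}
\Om(\fb)=\sum_{u\in D}w_ue^{\fb\cdot\prt u}-\sum_{\{\al,\al'\}}(\fb_\al\cdot\prt\fb_{\al'})\,T^\al T^{\al'},
\end{equation}
where the second sum is over the unordered pairs with disjoint constraints. This is a geometric form of the superpotential of~\cite{Fuk11,ST2}. It involves neither denominators nor the surgery presentation. Finally, set $x(\fb)=\sum_\al x(\fb_\al)T^\al$.

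\section{Proof of Theorem~\ref{main_thm}}

\subsection{Sums over trees}

Let $A_u^+$ be the intersection of the ideals $A_c^+$ with $c\in S(u)$. Suppose we are given $a_u\in A_u^+$ for each $u\in D$ and a symmetric matrix $\ell=(\ell_{uv})$ over~$R$ with zero diagonal. Form the products $a(U)$ and the tree sums $\ell(U)$ as before, and set
$$Z(a,\ell)=\sum_Ua(U)\ell(U),\qquad y_u=\sum_{U\ni u}a(U)\ell(U).$$
For a tuple $y'=(y_u')$ with $y'_u\in A_u^+$, let
$$\cS(y')=\sum_ua_u\exp\Big(\sum_v\ell_{uv}y_v'\Big)-\sum_{\{u,v\}}\ell_{uv}y'_uy'_v.$$

\begin{lmm}\label{tree_lmm}
The tuple $y$ solves the system
\begin{equation}\label{fix_e}
y_u=a_u\exp\Big(\sum_v\ell_{uv}y_v\Big),\qquad u\in D,
\end{equation}
and $\cS(y)=Z(a,\ell)$. If $y'$ solves \eqref{fix_e} modulo a monomial ideal~$I$, then $y'\equiv y$ modulo~$I$ and $\cS(y')\equiv Z(a,\ell)$ modulo~$I^2$.
\end{lmm}

\begin{proof}
The right-hand side of \eqref{fix_e} is $a_u\prod_v(1+\ell_{uv}y_v)$. Since $a_v^2=0$ for all~$v$, the nonzero terms of its expansion correspond to collections of disjoint rooted trees not containing~$u$. Joining their roots to $u$ produces each tree through $u$ exactly once. This proves~\eqref{fix_e}.

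In $\sum_uy_u$, each tree is counted once for every vertex. In $\sum_{\{u,v\}}\ell_{uv}y_uy_v$, it is counted once for every edge. A tree has one more vertex than it has edges, so $\cS(y)=Z(a,\ell)$.

If two solutions modulo $I$ agree modulo $I+(A^+)^j$, then \eqref{fix_e} shows that they agree modulo $I+(A^+)^{j+1}$. As $A^+$ is nilpotent, $y'=y+\eta$ with all $\eta_u\in I$. Modulo~$I^2$, the two sums in $\cS$ then both change by $\sum_{u,v}\ell_{uv}y_u\eta_v$.
\end{proof}

Given $x\in(A^+)^{\oplus r}$, we apply the lemma with $a_u=w_ue^{\lr{x,\nu_u}}$ and the linking numbers $\ell_{uv}$ in~$S^3$. Denote the solution by~$y(x)$. Then
\begin{equation}\label{grad_e}
W(x)=q(x)+Z(a,\ell),\qquad \nabla W(x)=Qx+\sum_uy_u(x)\nu_u.
\end{equation}

\subsection{Main argument}

By the \textsf{truncation} of an element of $A^+$ we mean the result of deleting its monomials in~$I$.

\begin{proof}[Proof of \ref{W1}]
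Suppose $\fb$ is a collection such that $\sum_\al T^\al\prt\fb_\al=\sum_uy_u'\prt u$ for some $y_u'\in A^+_u$. Let $x=x(\fb)$. Lemma~\ref{surg_lmm}, applied to each coefficient, gives
\begin{equation}\label{key_e}
Qx+\sum_uy_u'\nu_u=0,\qquad w_ue^{\fb\cdot\prt u}=a_u\exp\Big(\sum_v\ell_{uv}y_v'\Big).
\end{equation}
The second identity uses that $w_u$ annihilates every monomial whose constraints meet~$S(u)$.

Let $\fb$ be a bounding chain modulo~$I$. By Proposition~\ref{Chen_prp}, the above applies with $y'_u$ the truncation of $w_ue^{\fb\cdot\prt u}$. By~\eqref{key_e}, $y'$ solves \eqref{fix_e} modulo~$I$. Hence $y'$ is the truncation of~$y(x)$. The first identity in~\eqref{key_e} and \eqref{grad_e} now give $x\in\Crit_I(W)$. Since $x$ determines $y'$, it determines all boundaries $\prt\fb_\al$. By Lemma~\ref{surg_lmm}, it determines each $\fb_\al$ up to a null-homologous cycle.

Conversely, represent a point of $\Crit_I(W)$ by a truncated~$x$, and let $y'$ be the truncation of~$y(x)$. Then $Qx+\sum_uy_u'\nu_u=0$. Lemma~\ref{surg_lmm} provides chains $\fb_\al$ with
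$$\prt\fb_\al=\sum_uy'_{u,\al}\,\prt u,\qquad x(\fb_\al)=x_\al,$$
which we realize by generic bordered pseudocycles. By \eqref{key_e} and~\eqref{fix_e}, $w_ue^{\fb\cdot\prt u}\equiv y_u'$ modulo~$I$. So $\prt\fb_\al=\fbb_\al$ for $T^\al\notin I$ by Proposition~\ref{Chen_prp}.
\end{proof}

\begin{proof}[Proof of \ref{W2}]
With $x$ and $y'$ as above, \eqref{sym_e} shows that the second sum in~\eqref{Om_e} equals
$$\sum_{\{u,v\}}\ell_{uv}y_u'y_v'-q(x).$$
Together with \eqref{key_e}, Lemma~\ref{tree_lmm}, and~\eqref{grad_e}, this gives
$$\Om(\fb)=q(x)+\cS(y')\equiv W(x)\mod I^2.$$
If $\fb$ is a bounding chain on $\al$ and $p\notin S(\al)$, no monomial in the second sum in~\eqref{Om_e} contains~$p$. Thus, $\deg\fbb_\al=\Om(\fb)_{\al+p}$ by Proposition~\ref{Chen_prp}. By~\eqref{notin_e}, this equals $W(x)_{\al+p}$.
\end{proof}

\begin{rmk}\label{Chen_rmk}
Suppose \eqref{inj_e} is injective. Every $\prt u$ then bounds, and the linking numbers $\ell^Y_{uv}$ in $Y$ are defined. The second identity in~\eqref{key_e} becomes $w_ue^{\fb\cdot\prt u}=w_u\exp(\sum_v\ell^Y_{uv}y'_v)$, while the first imposes no condition on~$y'$. Lemma~\ref{tree_lmm} with $(a,\ell)=(w,\ell^Y)$ shows that bounding chains exist and that $\Om(\fb)\equiv Z(w,\ell^Y)$ modulo $I^2$ for all of them. So $\deg\fbb_\al$ is $(-1)^{|S(\al)\cap K|+1}$ times Welschinger's invariant. This is \cite[Thm.~1.1]{C2}.
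\end{rmk}

\subsection{Wall-crossing}

\begin{proof}[Proof of \ref{W3}]
It suffices to treat each change in Proposition~\ref{walls_prp}.

In case~\ref{wa}, a set $U$ with $w(U)\neq0$ contains at most one disk of the group. So $W$ depends only on the total weight of the group, and $W'=W$.

In case~\ref{wb}, $\lk(U)=0$ whenever $U$ contains one of the disks in question together with another disk. So $W'-W$ is a constant combination of spherical monomials.

In case~\ref{wc}, let $U$ contain $u_1$ and~$u_2$, and let $\overline U$ be obtained by replacing them with~$u$. Only the trees containing the edge $\{u_1,u_2\}$ are affected by the change of $\ell_{u_1u_2}$. Contracting this edge shows that $\lk(U)$ increases by $\de\,\lk(\overline U)$, as in \cite[Lem.~2.3]{Wel}. Since $\nu(\overline U)=\nu(U)$, the appearance or disappearance of $u$ cancels this change. Thus, $W'=W$.

We turn to case~\ref{wd}. Fix $c\in S(u)$ and let $g(x)$ be the $i$-th entry of $\nabla W(x)$. Denote by $\tilde y(x)$ the solution of \eqref{fix_e} after the change. The terms of $W$ with $U\not\ni u$ are unchanged. Those with $U\ni u$ add up to $y_u(x)\in A_c^+$. Similarly, $\tilde y_v\equiv y_v$ modulo~$A_c^+$ for all~$v$. Since $w_u$ annihilates $A_c^+$, \eqref{fix_e} and \eqref{grad_e} give
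$$\tilde y_u=y_u\exp\Big(\de\,(Qx)_i+\de\sum_v\nu_{v,i}\,y_v\Big)=y_u\,e^{\de g}.$$
Therefore,
\begin{equation}\label{wall_e}
W'=W+y_u\big(e^{\de g}-1\big).
\end{equation}
This identity is purely algebraic, so it persists if we add to $C$ a dummy label $c_0$ with $d_{c_0}=0$. Substituting $x+T^{(0,\{c_0\})}e_j$ for $x$ shows that it can be differentiated:
\begin{equation}\label{wall_e2}
\nabla W'=\nabla W+\big(e^{\de g}-1\big)\nabla y_u+\de\,y_u\,e^{\de g}He_i.
\end{equation}
The function $y_u$ and the correction terms in \eqref{wall_e} and~\eqref{wall_e2} take values in~$A_c^+$. They depend only on $x$ modulo~$A_c^+$.

Define
$$\phi(x)=x-\de\,y_u(x)\,e_i.$$
This map is a bijection with inverse $x\mapsto x+\de y_u(x)e_i$. Both maps respect congruence modulo monomial ideals. Applying \eqref{Taylor_e} with the ideal~$A_c^+$, we obtain
\begin{align*}
W'(\phi(x))&=W(x)+y_u\big(e^{\de g}-1-\de g\big),\\
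\nabla W'(\phi(x))&=\nabla W(x)+\big(e^{\de g}-1\big)\big(\nabla y_u+\de\,y_uHe_i\big),
\end{align*}
with the right-hand sides evaluated at~$x$.

If $x\in\Crit_I(W)$, then $g\in I$. Hence $\phi(x)\in\Crit_I(W')$ and $W'(\phi(x))\equiv W(x)$ modulo~$I^2$. Conversely, if $\phi(x)\in\Crit_I(W')$, the second identity gives $g\in I+A_c^+$. Its last term then lies in~$I$, and so $x\in\Crit_I(W)$.

If $R\supset\Q$, set
$$\psi(x)=x+f(x)e_i,\qquad f=y_u\sum_{j\ge1}\frac{\de^jg^{j-1}}{j!}.$$
This is a polynomial map with inverse $x\mapsto x-f(x)e_i$. By \eqref{Taylor_e} and~\eqref{wall_e}, $W\circ\psi=W+fg=W'$.
\end{proof}

\section{Proof of Corollary~\ref{sharp_crl}}

Throughout this section, $\Pi=H_2(X,Y;\Z)$ and $\rho=1$. We identify bounding chains with critical points by~\ref{W1}. By \ref{W2} and~\eqref{notin_e}, $N_\al=W(x)_\al$ for $x\in\Crit_{I_\al}(W)$.

\subsection{Obstruction classes}

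Define a derivation
$$\cD\colon A^+\lra A^+\otimes H_1(Y;R),\qquad \cD T^\al=T^\al\,\prt\be(\al).$$
From the definitions in Section~\ref{comb_subs},
$$\cD e^a=e^a\cD a,\qquad \cD q(x)=\lr{Qx,\cD x},\qquad \cD w(U)=w(U)[\nu(U)],$$
where $[\,\cdot\,]$ is the class in $R^r/QR^r=H_1(Y;R)$. Therefore,
\begin{equation}\label{Euler_e}
\cD\big(W(x)\big)=[\nabla W(x)]+\lr{\nabla W(x),\cD x}.
\end{equation}
If $\al$ is rigid and $x\in\Crit_{I_\al}(W)$, the last term has no $T^\al$-coefficient. Thus,
\begin{equation}\label{obs_e}
W(x)_\al\,\prt\be(\al)=[\nabla W(x)_\al]=\sum_uy_u(x)_\al[\prt u]=[\fbb_\al].
\end{equation}
The last equality follows from Proposition~\ref{Chen_prp} and~\eqref{key_e}.

For $v\in\ker Q=H_2(Y;R)$, let $\cD_v$ be the derivation of $A^+$ obtained by pairing $\cD$ with~$v$. Given a rigid~$\al_1$, consider the \textsf{move}
$$x\lra x^*=x+T^{\al_1}\big(v+\cD_vx\big).$$
Since $Qv=0$, we have $\cD_v(\nabla W(x))=H(x)(v+\cD_vx)$. Along with \eqref{Taylor_e} and~\eqref{Euler_e}, this gives
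\begin{equation}\label{move_e}
W(x^*)=W(x)+T^{\al_1}\cD_v\big(W(x)\big),\qquad
\nabla W(x^*)=\nabla W(x)+T^{\al_1}\cD_v\big(\nabla W(x)\big).
\end{equation}
In particular, moves preserve $\Crit_I(W)$ for every monomial ideal~$I$.

\begin{lmm}\label{move_lmm}
Any two points of $\Crit_I(W)$ are related by finitely many moves with $T^{\al_1}\notin I$.
\end{lmm}

\begin{proof}
Let $x,x'$ be distinct points. Among the monomials outside of $I$ at which they differ, choose $T^{\al_1}$ with $|S(\al_1)|$ minimal. The $T^{\al_1}$-coefficient of $\nabla W(x)-Qx$ involves only coefficients of $x$ with fewer constraints. So $v=x'_{\al_1}-x_{\al_1}$ lies in $\ker Q$. The corresponding move corrects $x_{\al_1}$ and otherwise changes only coefficients with more constraints. There are finitely many discrepancies with each number of constraints, and this number is at most~$|C|$. The process therefore terminates.
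\end{proof}

\subsection{Main argument}

\begin{proof}[Proof of \ref{N1}]
Let $x\in\Crit_{I_\al}(W)$. By~\eqref{move_e}, a move changes $W(x)_\al$ by
$$W(x)_{\al'}\,\big(v\cdot\prt\be(\al')\big),\qquad\text{where}\quad\al'+\al_1=\al,$$
and does not change it if there is no such rigid~$\al'$. Since $\al'\prec\al$, we have $\nabla W(x)_{\al'}=0$. So the change vanishes by~\eqref{obs_e} for~$\al'$. By Lemma~\ref{move_lmm}, $N_\al$ is independent of the bounding chain. The remaining claims are \eqref{obs_e} and~\ref{W3}.
\end{proof}

\begin{proof}[Proof of \ref{N2}]
A bounding chain on $\al$ restricts to one on each $\al'\prec\al$, and $\fbb_{\al'}$ bounds if $\al'$ is rigid. So the condition is necessary.

Suppose it holds. Let $\cP$ be the finite set of all nonzero products of monomials occurring in the weights~$w_u$. If $x$ is supported on~$\cP$, then so is $\nabla W(x)$. Start with $x=0$ and go through the elements of $\cP$ preceding~$\al$, in an order refining~$\prec$. On reaching~$\al'$, we have $x\in\Crit_{I_{\al'}}(W)$. By~\eqref{obs_e}, $\nabla W(x)_{\al'}\in QR^r$. We can thus make this coefficient vanish by changing~$x_{\al'}$, and this does not affect the earlier coefficients. At the end, $x\in\Crit_{I_\al}(W)$.
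\end{proof}

\begin{proof}[Proof of \ref{N3}]
Let $\ell^B_{uv}=\ell_{uv}-\lr{\nu_u,B\nu_v}$ for $u\neq v$, and let $y$ be the solution in Lemma~\ref{tree_lmm} for $(w,\ell^B)$. Set
$$M=\sum_uy_u\nu_u=\sum_Uw(U)\lk_B(U)\nu(U),\qquad x=-BM.$$
Then $y$ solves \eqref{fix_e} for $a_u=w_ue^{\lr{x,\nu_u}}$ and~$\ell$, and so $y=y(x)$. Since $BQB=B$,
$$q(x)=\sum_{\{u,v\}}\lr{\nu_u,B\nu_v}\,y_uy_v.$$
By Lemma~\ref{tree_lmm} and~\eqref{grad_e},
$$W(x)=\sum_uy_u-\sum_{\{u,v\}}\ell^B_{uv}y_uy_v=Z(w,\ell^B),\qquad \nabla W(x)=(1-QB)M.$$
The kernel of $1-QB$ is $QR^r$, and $[M_{\al'}]=N^B_{\al'}\prt\be(\al')$. So $x\in\Crit_{I_\al}(W)$ if and only if $N^B_{\al'}\prt\be(\al')=0$ for all rigid $\al'\prec\al$. In this case, $N_\al=N^B_\al$ if $\al$ is rigid.

Suppose that $\al$ admits a bounding chain, but the condition fails. Only finitely many $N^B_{\al'}$ are nonzero, so it fails for a minimal $\al'\prec\al$. By the above, $N_{\al'}=N^B_{\al'}$. This contradicts~\ref{N2}.
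\end{proof}

\begin{proof}[Proof of \ref{N4}]
By \ref{W2}, $\deg\fbb_\al=W(x)_{\al+p}$. By~\eqref{notin_e}, this coefficient depends only on $x$ modulo~$I_\al$. This gives the first claim.

By~\eqref{move_e}, a move with $\al_1\prec\al$ changes $\deg\fbb_\al$ by
$$(\deg\fbb_{\al'})\big(v\cdot\prt\be(\al')\big),\qquad\text{where}\quad\al'+\al_1=\al.$$
The pairs $\al'$ that arise are exactly those in the statement. So the condition is necessary. If it holds, the same formula shows that no move changes $\deg\fbb_{\al''}$ for any $\al''\preceq\al$ of dimension~2. The condition therefore persists under moves, and Lemma~\ref{move_lmm} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{dR_thm}}\label{dR_sec}

\subsection{Families of loops}\label{loops_subs}

In both cases of Section~\ref{dR_subs}, $\fm_k$ is defined by pulling forms back to the moduli spaces $\cM_{k+1,l}(\be)$ of disks, with $k+1$ boundary and $l$ interior marked points, and pushing them forward by~$\ev_0$. The terms of zero energy are the differential and the wedge product.

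In case~\ref{ST_it}, these spaces are assumed to be compact orbifolds with corners on which $\ev_0$ is a submersion. Let $\ga$ be the interior constraint. We take $\cZ$ to be the union of the loci of smooth domains in the spaces $\cM_{0,l}(\be)$ with $\be\neq0$. On each of them, $\vt$ is $T^\be/l!$ times the product of the $l$ pullbacks of~$\ga$.

In case~\ref{Fuk_it}, $l=0$. We use the following result of \cite[Secs.~3--7]{Fuk10}; see in particular Theorem~5.1 and Corollary~5.1 there. Below any given energy level, the spaces $\cM_{k,0}(\be)$ carry Kuranishi structures and continuous families of multisections which are pulled back from $\cM_{0,0}(\be)$ by forgetting the boundary points. For $k\ge1$, $\ev_0$ is a submersion on their zero sets. The resulting operations form a unital $A_\infty$-structure modulo that energy level.

In this case, we take $\cZ$ to be the union, over the charts of the spaces $\cM_{0,0}(\be)$ with $\be\neq0$, of the loci of smooth domains in the zero sets of the branches. The form $\vt$ is the product of $T^\be$, a partition of unity, the weight of the branch, and the volume form on the parameter space. We can take the parameter spaces to be even-dimensional.

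Since $n$ is odd, $\cZ$ is even-dimensional in both cases. The form $\vt$ is even and has coefficients in~$\fn$. The boundaries of the domains form a circle bundle $\pi\colon\cE\to\cZ$ with a map $\ev\colon\cE\to Y$, and $\oint a=\pi_*\ev^*a$. Let $\cE^{k+1}$ be the $(k+1)$-fold fiber product of $\cE$ over~$\cZ$. As usual, we change the sign of all $\fm_k$, if necessary, so that the zero-energy part of $\fm_1$ is $d$ on odd forms.

\begin{lmm}\label{loops_lmm}
For suitable orientations of $\cZ$ and of the loops, the following hold.
\begin{enumerate}[label=(L\arabic*),leftmargin=*]
\item\label{L1} For all odd forms $a$ and~$b$,
$$\int_Ya\wedge\fm_k(b,\ldots,b)=\de_{k1}\int_Ya\wedge db-\frac1{k!}\int_\cZ\vt\,\Big(\oint a\Big)\Big(\oint b\Big)^k.$$
\item\label{L2} Each coefficient of $\vt$ is integrable. For smooth forms $\theta_0,\ldots,\theta_k$ on~$Y$, the absolute value of the top-degree part of each coefficient of $\vt\wedge\ev_0^*\theta_0\wedge\ldots\wedge\ev_k^*\theta_k$ is a measure on $\cE^{k+1}$ whose push-forward by $\ev_0$ has bounded density.
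\end{enumerate}
\end{lmm}

\begin{proof}
The zero-energy terms contribute only~$db$, because $b\wedge b=0$ and $\ga|_Y=0$. For $\be\neq0$, nodal domains form a set of measure zero. Up to such a set, $\cE^{k+1}$ is the union of $k!$ copies of the (perturbed) moduli spaces with $k+1$ cyclically ordered boundary points, one for each ordering of the last $k$ points. A permutation of these points changes both the orientation and the product of the odd forms $\ev_j^*b$ by its sign. So all copies contribute equally.

Integrating over the $k+1$ circles now gives \ref{L1} up to sign. The moduli spaces are oriented as quotients by $\mathrm{PSL}_2(\R)$ of the product of a space of maps with the circles, taken in order. As all inputs are odd, the remaining sign depends on $k$ only through its parity. Reversing the orientation of $\cZ$ multiplies the last term of~\ref{L1} by $-1$, and reversing all loops multiplies it by $(-1)^{k+1}$. So the sign can be normalized as stated.

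On each of the $k!$ copies, the form in \ref{L2} is a finite sum of bounded forms with compact supports in spaces with corners on which $\ev_0$ is a submersion. This gives~\ref{L2}. The integrability of $\vt$ follows from compactness in the same way.
\end{proof}

For closed 1-forms~$b$, \ref{L1} is the divisor identity used in~\cite{Fuk10}. The point here is to apply it to forms that are not closed.

Let $G$ be the Green operator of the Hodge Laplacian and $h=d^*G$. The operator $dh$ is the projection to the exact forms, and $hd$ is the projection to the coexact forms. The integral of the product of a coexact form with a coexact or harmonic form vanishes. For even forms $\eta$ and~$\eta'$, we thus have
$$\int_Y\eta\wedge h\eta'=\int_Ydh\eta\wedge h\eta'=\int_Yh\eta\wedge dh\eta'=\int_Y\eta'\wedge h\eta.$$
So the restriction of $h$ to even forms has a symmetric kernel:
$$(h\eta)(z)=\int_{z'\in Y}P(z,z')\wedge\eta(z').$$
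The double form $P$ is odd in each variable, has total degree $n-1$, and is smooth off the diagonal. Since $h$ has order~$-1$, $|P|=O(\mathrm{dist}^{1-n})$.

The \textsf{Gauss form} $\la=\oint\oint P$ is defined on pairs of disjoint loops. It is symmetric and of even degree in each variable. If $n=3$, it is a function. On null-homologous loops, it is then the linking number with its standard sign, because $dh$ is the identity on exact currents.

\subsection{Main argument}

The expansion below is of the kind familiar from homological perturbation theory. By~\ref{L1}, it closes up into a sum over abstract trees whose vertices are single disks.

\begin{proof}[Proof of Theorem~\ref{dR_thm}]
We first check convergence. Write $P$ as a finite sum of terms $f(z,z')\theta(z)\theta'(z')$, with smooth forms $\theta,\theta'$ and scalar functions $f$ such that $\sup_z\int_Y|f(z,z')|\,dz'<\infty$. Each coefficient of the term of a tree $\tau$ in~\eqref{WdR_e} is then a finite sum of integrals over products of the spaces~$\cE^{k+1}$.

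Take absolute values, choose a root of~$\tau$, and integrate out a leaf, using the circle of its edge as the zeroth one. By~\ref{L2}, the result is a bounded function of the other endpoint of that edge. Repeating this until only the root remains shows that the integral is finite. This justifies all uses of Fubini's theorem below.

Let $F(b)=db-\fm(b)$. By~\ref{L1},
\begin{equation}\label{F_e}
\int_Ya\wedge F(b)=\int_\cZ\Big(\oint a\Big)\,y,\qquad\text{where}\quad y=\vt\,e^{\oint b}.
\end{equation}
Since $\vt$ has positive energy, iteration shows that the equation
\begin{equation}\label{b_e}
b=x+\xi+hF(b)
\end{equation}
has a unique solution $b$ for each~$x$. Every bounding chain with harmonic part $x$ and exact part $\xi$ satisfies~\eqref{b_e}, because its coexact part is $h\,db=h(F(b)+c\cdot1)=hF(b)$.

Let $b$ solve~\eqref{b_e}. By~\eqref{F_e}, $y$ satisfies the analogue of~\eqref{fix_e}:
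$$y(u)=\big(\vt\,e^{\oint(x+\xi)}\big)(u)\,\exp\Big(\int_{v\in\cZ}\la(u,v)\,y(v)\Big).$$
By the exponential formula, its solution is the sum over $m\ge1$ of $1/(m-1)!$ times the integral of the $m$-th integrand in~\eqref{WdR_e} over the last $m-1$ factors, with $u$ in the first factor.

Denote the $m$-th summand in \eqref{WdR_e} by~$W_m$. Counting the vertices and the oriented edges of a tree, we obtain
$$\int_\cZ y=\sum_m m\,W_m,\qquad
\int_Yb\wedge db=\int_YhF(b)\wedge F(b)=\int_{\cZ\times\cZ}\la\,y_1y_2=\sum_m2(m-1)\,W_m.$$
By \ref{L1}, the left-hand side of the first identity in~\eqref{dR_e} thus equals
$$\frac12\int_Yb\wedge db-\int_\cZ(y-\vt)=\int_\cZ\vt-W_\xi(x).$$

It remains to determine when $b$ is a bounding chain. Differentiating \eqref{WdR_e} along a harmonic odd form $a$ inserts $\oint a$ at one vertex. Therefore,
\begin{equation}\label{der_e}
\prt_aW_\xi(x)=\int_\cZ\Big(\oint a\Big)\,y=\int_Ya\wedge F(b).
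\end{equation}
By \eqref{b_e}, $db$ is the exact part of~$F(b)$. So $-\fm(b)$ is the sum of the harmonic and coexact parts of~$F(b)$. By~\eqref{der_e} and Poincar\'e duality, the harmonic part of $\fm(b)$ has the form $c\cdot1$ if and only if $\prt_aW_\xi(x)=0$ for all harmonic $a$ of odd degrees below~$n$. In that case, $c=-\prt_{\vol}W_\xi(x)$. In particular, the condition on $x$ is necessary.

Suppose it holds. Then $o=\fm(b)-c\cdot1$ is coexact, and so $o=h\,do$. Let
$$\fm_1^b(\eta)=\sum\fm_k(b,\ldots,b,\eta,b,\ldots,b),$$
summed over all $k$ and all positions of~$\eta$. The $A_\infty$-relations give $\fm_1^b(\fm(b))=0$, and unitality gives $\fm_1^b(1)=0$. Hence $\fm_1^b(o)=0$. On even forms, $\fm_1^b$ is $\pm d$ plus an operator that raises the valuation of the coefficients by a fixed positive amount. If $o$ were nonzero, $o=h\,do$ would thus have strictly larger valuation than itself. So $o=0$, and $b$ is a bounding chain.
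\end{proof}

\end{document}
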